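# Sharp null limits and optimal power for spacings tests of shape constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Ling, Tang and Yam proved a distribution-free normal limit for a likelihood-ratio test of log-concavity, $k$-monotonicity or complete monotonicity based on $\nu$-spacings, when $\nu=O(n^{1/3}/\log n)$. We find the exact range of $\nu$ for their statistic. We then show that grouping the null likelihood removes the $n^{1/3}$ barrier. The same limit holds exactly when $\nu=o(n^{3/5})$ for log-concavity and exactly when $\nu=o(n^{(2k-1)/(2k+1)})$ for $k$-monotonicity. For complete monotonicity it holds when $\nu=o(n/\log^6n)$. The grouped test is valid in finite samples. For log-concavity it improves the detectable Hellinger distance from $n^{-1/3}\log n$ to the minimax rate $n^{-2/5}$.

## 1. Setting and previous results

Let $X_1,\dots,X_n$ be i.i.d. with density $p$ and order statistics $Z_1<\dots<Z_n$. The null class $\mathcal F$ is one of:

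- $\mathcal F_{\rm lc}$, the log-concave densities on $\mathbb R$;
- $\mathcal F_k$, the $k$-monotone densities on $(0,\infty)$, for $1\le k<\infty$;
- $\mathcal F_\infty$, the completely monotone densities on $(0,\infty)$.

In the last two cases $p$ also lives on $(0,\infty)$. Let $\hat f$ be the maximum likelihood estimator over $\mathcal F$. Write $g(I)=\int_Ig$, $F_g$ for the distribution function of $g$, and $h(f,g)=\|\sqrt f-\sqrt g\|_2$.

A *design* is a list of positive integers $\nu_1,\dots,\nu_m$ with sum $N=n-1$. Put
$$w_j=\nu_j/N,\qquad Y_j=Z_{1+\nu_1+\dots+\nu_j},\qquad I_j=[Y_{j-1},Y_j],\qquad \bar g_j=g(I_j)/|I_j|.$$
We call the $I_j$ *cells*. The design is *equal* if every $\nu_j=\nu$. All asymptotic statements assume $m\to\infty$ and $\max_jw_j=O(1/m)$.

Let $f^H=w_j/|I_j|$ on $(Y_{j-1},Y_j]$, with $f^H(Y_0)=w_1/|I_1|$. Chan, Ling, Tang and Yam [1] study
$$T_n=\frac1n\sum_{i=1}^n\log\frac{f^H(X_i)}{\hat f(X_i)}.$$
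With $\psi$ the digamma function, set
$$\mu=\sum_j\nu_j(\log\nu_j-\psi(\nu_j)),\qquad \sigma^2=\sum_j(\nu_j^2\psi'(\nu_j)-\nu_j).$$
Say that a statistic $V$ *has the pivotal limit* if $(V-\mu)/\sigma\Rightarrow N(0,1)$.

The best previous results known to me are those of [1], for equal designs.

- **Null limit** (Theorem 2.1 and its corollaries). If $\nu=O(n^{1/3}/\log n)$, then $nT_n$ has the pivotal limit. For $\mathcal F_k$ and $\mathcal F_\infty$ this assumes polynomial bounds on the tails and singularities of $p$, their Conditions (A) and (B).
- **Power** (Theorems 3.7 and 3.12). The test detects alternatives at Hellinger distance $n^{-1/3}\log n$ from $\mathcal F$, subject to a remainder hypothesis. They verify that hypothesis under (A), (B) and Condition (C): $p$ is monotone, or is monotone near both ends of its support and log-Lipschitz in between.

The pivotal limit for a simple null is classical [2]. Spacings statistics with estimated finite-dimensional parameters are treated in [3], and [1] leaves open whether they work with a nonparametric estimate. A finite-sample test of log-concavity by sample splitting is given in [4]. For discrete distributions and total variation distance, the exponent $2/5$ appears up to logarithms in [5, 6], alongside a term depending on the domain size.

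## 2. New results

Define
$$L(f)=\sum_{j=1}^m\nu_j\log\frac{w_j}{f(I_j)},\qquad G=\inf_{f\in\mathcal F}L(f),\qquad \hat G=L(\hat f).$$
Apart from the term for $Z_1$, $\hat G$ is $nT_n$ with $\hat f$ replaced by its cell averages. The law of $L(p)$ does not depend on $p$. Let $q_\alpha$ be its upper $\alpha$-quantile.

**Regularity.** Write $\theta_g=\log(F_g/(1-F_g))$. For $A\ge2$, let $\mathcal P(A)$ be the set of densities $p$ that are positive on an open interval, vanish a.e. off it, and satisfy:

- **(T)** $\mathbb E_p[|X|^{1/A}+p(X)^{1/A}]\le A$.
- **(R)** On that interval $\log p=a+b$, where $|a(x)-a(y)|\le A|\theta_p(x)-\theta_p(y)|$ and $b$ is monotone on every interval of $p$-probability at most $1/A$.

Let $\mathcal P^\circ(A)$ be the subclass with $b=0$. For it, (R) is the Csörgő–Révész condition of quantile process theory.

Every density satisfying (A)–(C) lies in some $\mathcal P(A)$. Indeed, (A) and (B) give (T). For (R), take $a=0$ if $p$ is monotone; otherwise let $a$ equal $\log p$ on the middle interval and be constant on either side.

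For log-concave $f$, both $F_f$ and $1-F_f$ are log-concave. So $f/F_f$ decreases and $f/(1-F_f)$ increases, which gives
$$|\log f(x)-\log f(y)|\le|\theta_f(x)-\theta_f(y)|.\tag{1}$$
With the standard bound $\sup f\le1/\mathrm{sd}(f)$, this places all standardized log-concave densities in $\mathcal P^\circ(2)$. By affine invariance, our log-concave null results therefore need no regularity assumption.

Put
$$\Lambda=n^{1/5}\ \text{ for }\mathcal F_{\rm lc},\qquad \Lambda=n^{1/(2k+1)}\ \text{ for }\mathcal F_k,\qquad \Lambda=\log^3n\ \text{ for }\mathcal F_\infty .$$

**Theorem 1 (the grouped statistics).**

(a) For every $n$, every design and every $p\in\mathcal F$, we have $\mathbb P(G>q_\alpha)\le\alpha$.

(b) If $\Lambda^2=o(m)$, then $G$ has the pivotal limit, uniformly over $p\in\mathcal F\cap\mathcal P(A)$. So does $\hat G$, if the design is equal and $\mathcal F\ne\mathcal F_1$.

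(c) For equal designs and $\mathcal F\ne\mathcal F_\infty$, the condition $\Lambda^2=o(m)$ is necessary for $G$ to have the pivotal limit. This is already so at the normal density for $\mathcal F_{\rm lc}$, and at the exponential density for $\mathcal F_k$.

**Theorem 2 (the original statistic).** Let $\rho_n=\log\log n$ for $\mathcal F_{\rm lc}$, and $\rho_n=\log n$ otherwise. For equal designs, $nT_n$ has the pivotal limit for every $p\in\mathcal F\cap\bigcup_A\mathcal P(A)$ if and only if $\nu=o(n^{1/3}\rho_n^{-2/3})$.

Thus the range $\nu=O(n^{1/3}/\log n)$ of [1] becomes:

| Null class | Range for $T_n$ (exact) | Range for $G$ |
|---|---|---|
| log-concave | $o(n^{1/3}/(\log\log n)^{2/3})$ | $o(n^{3/5})$ (exact) |
| $k$-monotone | $o(n^{1/3}/(\log n)^{2/3})$ | $o(n^{(2k-1)/(2k+1)})$ (exact) |
| completely monotone | $o(n^{1/3}/(\log n)^{2/3})$ | $o(n/\log^6n)$ |

For power we use smaller groups in the tails. Let $j^*=\min(j,m+1-j)$. Call a design *graded* if $m\asymp n^{2/5}$ and $w_j\asymp(j^*)^{5/4}m^{-9/4}$. Such designs exist by rounding, and they have $\min_j\nu_j\asymp n^{1/10}$.

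**Theorem 3 (power).** Fix $\alpha,\beta>0$ with $\alpha+\beta<1$. In each case below there is a constant $C$ such that, for large $n$, the test $\{G>q_\alpha\}$ has power at least $1-\beta$ at every listed $p$ with $h(p,\mathcal F)\ge C\varepsilon_n$.

| | Null class | $p$ in | Design | $\varepsilon_n$ |
|---|---|---|---|---|
| (a) | $\mathcal F_{\rm lc}$ | $\mathcal P(A)$ | graded | $n^{-2/5}$ |
| (b) | $\mathcal F_k$, $2\le k\le\infty$ | $\mathcal P^\circ(A)$ | graded | $n^{-2/5}$ |
| (c) | $\mathcal F_k$, $1\le k\le\infty$ | $\mathcal P(A)$ | $w_j\asymp1/m$, $m\asymp(n\log n)^{2/3}$ | $n^{-1/3}(\log n)^{1/6}$ |

Conversely, let $A$ exceed a suitable absolute constant.

(d) For some $c>0$ and all large $n$, no level-$\alpha$ test has power at least $1-\beta$ throughout $\{p\in\mathcal P^\circ(A):h(p,\mathcal F)\ge cn^{-2/5}\}$. So (a) and (b) are minimax optimal.

(e) If $0<\varepsilon_n=o(n^{-1/3})$, there are $p_n\in\mathcal P^\circ(A)$ with $h(p_n,\mathcal F)\ge\varepsilon_n$ at which the $T_n$ test with normal critical value has power at most $\alpha+o(1)$, for every sequence of equal designs.

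I do not determine the optimal logarithmic power for $\mathcal F_\infty$, or whether (b) extends to all of $\mathcal P(A)$.

The main difficulty is that the cells depend on the data. Lemma 4 handles this by bounding a grouped likelihood ratio by a conditional expectation of the ungrouped one, at a cost polynomial in $n$.

## 3. Preliminaries

Constants $c,C$ may depend on $A,\mathcal F,\alpha,\beta$ and the design constants. "Whp" means with probability tending to one, uniformly over $p\in\mathcal P(A)$. Monotone null densities are taken left-continuous and log-concave ones upper semicontinuous, so suprema over the classes below reduce to countable ones.

Let $H(\epsilon)$ be the logarithm of the least number of brackets $[v,u]$ with $h(v,u)\le\epsilon$ that cover a given class. We use three published results.

- **(E1)** [7] For fixed $k$ and $B$, the $k$-monotone densities supported in $[0,4]$ and bounded by $B$ have $H(\epsilon)\le C\epsilon^{-1/k}$.
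- **(E2)** [8] For some $\eta_0>0$, the log-concave densities with $|\text{mean}|\le1$ and $|\text{variance}-1|\le\eta_0$ have $H(\epsilon)\le C\epsilon^{-1/2}$. Also $\sup_{p\in\mathcal F_{\rm lc}}\mathbb Eh^2(\hat f,p)=O(n^{-4/5})$.
- **(E3)** Let $W=\sup_y\sum_{i\le n}(y(x_i)-Qy)$, where the $x_i$ are i.i.d. with law $Q$. Suppose the functions $y$ take values in $[-1,0]$ and have an envelope of $L^2(Q)$-norm at most $s$. Then
$$\mathbb EW\le C\sqrt n\int_0^s\sqrt{1+\log N_{[\,]}(\epsilon,L^2(Q))}\,d\epsilon,\qquad \log\mathbb Ee^W\le3\,\mathbb EW+ns^2.$$
The first bound is the bracketing maximal inequality [9, Theorem 2.14.2]. The second follows from Bousquet's inequality [10, Theorem 12.5].

**Lemma 1** (cf. [2]). $L(p)$ has the pivotal limit. Moreover $\mu\le m$ and $m/2\le\sigma^2\le m$, so $L(p)\le2m$ whp. If $\min_j\nu_j\ge n^c$, then whp
$$w_j/2\le p(I_j)\le2w_j\quad\text{for all }j.\tag{2}$$

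*Proof.* In law, $p(I_j)=\Gamma_j/\Sigma$, where $\Gamma_j\sim\mathrm{Gamma}(\nu_j)$ and $\Gamma_0\sim\mathrm{Gamma}(2)$ are independent and $\Sigma=\sum_{j=0}^m\Gamma_j$. Put $\xi_j=\Gamma_j-\nu_j-\nu_j\log(\Gamma_j/\nu_j)\ge0$. Then
$$L(p)=\sum_{j=1}^m\xi_j+\Gamma_0+N\log(\Sigma/N)-(\Sigma-N)=\sum_{j=1}^m\xi_j+O_P(1).$$
The variable $\xi_j$ has mean $\nu_j(\log\nu_j-\psi(\nu_j))\le1$ and variance $\nu_j^2\psi'(\nu_j)-\nu_j\in[1/2,1]$. Chernoff's bound gives $\mathbb P(\xi_j>t)\le2e^{-t}$, so Lyapunov's theorem applies. Chernoff's bound also gives (2). ∎

Let $J=\{x:n^{-2}\le F_p(x)\le1-n^{-2}\}$ and $p_*=\inf_Jp$. Let $\mathcal V$ denote total variation on $J$. By (T) and the inequalities of Markov and Hölder,
$$\mathbb P(|X|>t)\le At^{-1/A},\qquad p(I)\le A|I|^{1/(A+1)}.\tag{3}$$

**Lemma 2.** For large $n$, $J\subset[-n^C,n^C]$, and $J\subset[n^{-C},n^C]$ if $p$ lives on $(0,\infty)$. Also $n^{-C}\le p\le n^C$ on $J$, and $\mathcal V(\log p)\le C\log n$. Whp the sample lies in $J$ and all gaps $Z_i-Z_{i-1}$ exceed $n^{-C}$.

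*Proof.* The inclusions follow from (3). We have $\mathbb P(p(X)>t)\le At^{-1/A}$ and $\mathbb P(p(X)<t^{-2})\le2/t+At^{-1/A}$. So the set $\{|\log p|\le C\log n\}$ has probability at least $1-n^{-3}$.

Choose $O(A)$ points of this set that span $J$, have $F_p$-values in $[n^{-2}/2,1-n^{-2}/2]$, and are consecutively at most $1/A$ apart in probability. On their span, $a$ has variation at most $C\log n$. Between consecutive points $b=\log p-a$ is monotone, so its variation there is also at most $C\log n$. This proves the bounds on $p$ and $\mathcal V(\log p)$.

Finally, whp the sample lies in $J$ and all $F_p(Z_i)-F_p(Z_{i-1})$ exceed $n^{-3}$. Since $p\le n^C$ on $J$, the gap bound follows. ∎

### Localization and entropy

We define a non-random subclass $\mathcal F^*\subset\mathcal F$.

- For $\mathcal F_\infty$, let $\mathcal F^*=\mathcal F_\infty$.
- For $\mathcal F_k$, let $\mathcal F^*=\{f\in\mathcal F_k:\|F_f-F_p\|_\infty<(\log n)^{-(2k+1)}\}$.
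- For $\mathcal F_{\rm lc}$, require $|\text{mean}(f)|<C_1$ and $1/C_1<\mathrm{sd}(f)<C_1$.

We choose $C_1=C_1(A)$ so that the following holds.

> (★) If three adjacent intervals each have mass at least $e^{-13}$ under both $p$ and a log-concave $f$, then $f\in\mathcal F^*$.

This is possible because, by (3), the middle interval lies in $[-C,C]$ and has length at least $c$. Hence $\mathrm{sd}(f)\ge c$ and $\sup f\ge c$. The latter gives $\mathrm{sd}(f)\le C$, and Chebyshev's inequality then bounds the mean.

Let $\log n\le\Delta=o(n)$. Say that a subclass of $\mathcal F$ has *size* $\Delta$ if its members are at most $n^C$ on $J$ and their restrictions to $J$ satisfy
$$\int_0^\delta\sqrt{1+H(\epsilon)}\,d\epsilon\le\sqrt n\,\delta^2\tag{4}$$
with $\delta^2=\Delta/n$.

**Lemma 3.** $\mathcal F^*$ has size $C\Lambda$. For finite $k$, the whole class $\mathcal F_k$ has size $C\Lambda\log n$.

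*Proof.* In the log-concave case, $\mathcal F^*$ is bounded by $C_1$ and is covered by boundedly many affine images of the class in (E2). This gives the claim.

In the other cases $f(x)\le1/x$, and $J$ is covered by $O(\log n)$ shells $S_l=[2^l,2^{l+1}]$.

*Finite $k$.* Let $\phi\le1$ be a $k$-monotone function. For a suitable $c_\phi\in[0,k+1]$,
$$\tfrac14\phi(x)(1-x/4)_+^k+c_\phi(1-x)_+^k$$
is a $k$-monotone density supported in $[0,4]$ and bounded by $k+2$. By (E1), the restrictions of such $\phi$ to $[1,3]$ therefore have entropy at most $C\epsilon^{-1/k}$.

Suppose $\|F_f-F_p\|_\infty\le\eta$, and put $\pi_l=4(p(S_{l-2})+2\eta)$. By monotonicity, $\phi(x)=2^lf(2^{l-1}(1+x))/\pi_l$ is at most 1. So the entropy on $S_l$ at accuracy $\epsilon_l$ is at most $C(\pi_l/\epsilon_l^2)^{1/(2k)}$.

Let $\kappa=1/(2k+1)$, $s=\sum_l\pi_l^\kappa$ and $\epsilon_l^2=\epsilon^2\pi_l^\kappa/s$. Summing over shells gives
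$$H(\epsilon)\le Cs^{1+1/(2k)}\epsilon^{-1/k}.$$
Hence (4) holds with $\Delta=C(1+s)n^\kappa$. By (3), $p(S_l)$ decays geometrically in $|l|$, so $s\le C(1+\eta^\kappa\log n)$. Take $\eta=(\log n)^{-1/\kappa}$ for $\mathcal F^*$ and $\eta=1$ for $\mathcal F_k$.

*The case $k=\infty$* (polylogarithmic entropy for Laplace transforms goes back to [11]). The function $\phi(z)=2^lf(2^lz)$ is a Laplace transform. So $|\phi(z)|\le\phi(\operatorname{Re}z)\le2$ on $|z-3/2|\le1$, and its Taylor coefficients at $3/2$ are bounded by 2. Truncating and rounding the series gives a uniform $\tau$-net on $[1,2]$ of log-cardinality at most $C\log^2(1/\tau)$. The resulting brackets have $h^2\le2\tau$.

Taking $\tau=\epsilon^2/(C\log n)$ on each shell gives $H(\epsilon)\le C\log n\,\log^2(n/\epsilon)$ for $\epsilon\le1$. So (4) holds with $\Delta=C\log^3n$. ∎

## 4. Likelihood ratios on random cells

Call $\chi:[0,\infty)\to[1/2,\infty)$ *admissible* if it is monotone, $\chi(t)\le2+t$, and
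$$|\log\chi(s)-\log\chi(t)|\le5|\log(1+s)-\log(1+t)|.$$
We use four admissible functions:
$$\chi_1=\frac{1+t}2,\qquad\chi_2=\sqrt{\chi_1},\qquad\chi_3=\max(2-t,\tfrac12),\qquad\chi_4=\min(\chi_1,2).$$
The first is the usual device of averaging with the true density [12].

**Lemma 4.** Let $\mathcal F'\subset\mathcal F$ be non-random and of size $\Delta$, and let $\chi$ be admissible. Whp, for all $f\in\mathcal F'$ and $g=p\,\chi(f/p)$,
$$\max\Big\{\sum_i\log\frac{g(X_i)}{p(X_i)},\ \sum_j\nu_j\log\frac{g(I_j)}{p(I_j)}\Big\}\le n(g(J)-1)+C\Delta .$$

*Proof.* Put
$$\Xi=\mathbf 1\{X_1,\dots,X_n\in J\}\,\sup_{f\in\mathcal F'}e^{n(1-g(J))}\prod_i\frac{g(X_i)}{p(X_i)}.$$

*Step 1: $\mathbb E\Xi\le e^{C\Delta}$.* The expectation is a Shtarkov integral; see [13] for related entropy bounds.

Admissibility gives $|\frac d{ds}\sqrt{\chi(s^2)}|\le5s\sqrt{2+s^2}/(1+s^2)\le5$. So brackets for $f$ yield brackets for $g$ at most five times as large, and the functions $g$ satisfy (4) with $\delta=5\sqrt{\Delta/n}$. In particular, $e^{n\delta^2}$ brackets of size $\delta$ cover them. It suffices to treat the $g$ in one such bracket $[v,u]$.

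Since $1/4\le g(J)\le3$, the number $U=u(J)$ lies in $[1/4,8]$, and $0\le U-g(J)\le6\delta$. Let $Q$ have density $u/U$ on $J$. Define $W$ as in (E3) using the functions $y_g=g/u-1$. From $g\le ue^{y_g}$ we get
$$e^{n(1-g(J))}\prod_ig(x_i)\le e^{W+n\vartheta}\prod_i\frac{u(x_i)}U,$$
where
$$\vartheta=(\log U-U+1)+(U-g(J))(1-1/U)\le-c(U-1)^2+C\delta|U-1|\le C\delta^2 .$$

For $0\le v'\le u'\le u$ we have $\|(u'-v')/u\|_{L^2(Q)}\le4h(v',u')$. So the $y_g$ have an envelope of norm at most $4\delta$, and $\epsilon$-brackets for $g$ give $4\epsilon$-brackets for $y_g$. By (E3) and (4), $\mathbb E_Qe^W\le e^{Cn\delta^2}$. This proves Step 1.

*Step 2: grouping.* Put $r=g/p\ge1/2$ and $r_j=g(I_j)/p(I_j)$. Since $f$ is unimodal and at most $n^C$ on $J$, Lemma 2 gives
$$\mathcal V(\log r)\le5\,\mathcal V(\log(1+f/p))\le5\,\mathcal V(\log(f+p_*))+10\,\mathcal V(\log p)\le C\log n.$$

Condition on $Y=(Y_0,\dots,Y_m)\in J^{m+1}$. The remaining observations form independent samples, of size $\nu_j-1$ from the density $p/p(I_j)$ on $I_j$. Also $r_j$ is a weighted average of $r$ on $I_j$, so $\log r_j\le\log r(Y_j)+\operatorname{osc}_{I_j}\log r$. Therefore
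$$\mathbb E\Big[\prod_ir(X_i)\,\Big|\,Y\Big]=\prod_{j=0}^mr(Y_j)\prod_{j=1}^mr_j^{\nu_j-1}\ \ge\ \tfrac12e^{-\mathcal V(\log r)}\prod_{j=1}^mr_j^{\nu_j}.$$
It follows that
$$\sup_{f\in\mathcal F'}e^{n(1-g(J))}\prod_jr_j^{\nu_j}\le n^C\,\mathbb E[\Xi\mid Y].$$
Apply Markov's inequality to $\Xi$ and to $\mathbb E[\Xi\mid Y]$, and use $\Delta\ge\log n$. ∎

When $p\in\mathcal F$, put
$$t_i=\frac{\hat f(Z_i)}{p(Z_i)},\qquad\ell=\sum_i\log t_i\ge0,\qquad\lambda_i=\log^+\frac1{4t_i}.$$

**Proposition 5.** If $p\in\mathcal F\cap\mathcal P(A)$, then whp $\hat f\in\mathcal F^*$ and
$$\ell+\sum_i\lambda_i+nh^2(\hat f,p)\le C\Lambda.\tag{5}$$

*Proof.* Use Lemma 4 with $\chi_2$, so that $g=\sqrt{p(p+f)/2}$. Since $|\sqrt{(p+f)/2}-\sqrt p|\ge|\sqrt f-\sqrt p|/4$, we have $g(J)\le1-h^2(f,p)/32$. Also
$$4\log\chi_2(t_i)=\log t_i+\log\frac{(1+t_i)^2}{4t_i}\ge\log t_i+\lambda_i.$$
So whp the left side of (5) is at most $C\Delta$ whenever $\hat f$ lies in a given class of size $\Delta$.

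It remains to show that $\hat f\in\mathcal F^*$ whp. For $\mathcal F_\infty$ this is trivial. For $\mathcal F_{\rm lc}$, use (E2) and apply (★) to the tertile intervals of $p$. For $\mathcal F_k$, the bound just proved, applied to the whole class, gives $\|F_{\hat f}-F_p\|_\infty^2\le h^2(\hat f,p)\le C\Lambda\log n/n$. ∎

For $\mathcal F_\infty$, this improves the bound $\ell=O_P((n\log n)^{1/3})$ of [1] to $O_P(\log^3n)$.

For $f\in\mathcal F$ write
$$x_j=\frac{f(I_j)}{p(I_j)},\qquad d_j=\min(1,|\log x_j|),\qquad D(f)=\sum_jw_jd_j^2 .$$

**Proposition 6.** Let $p\in\mathcal P(A)$, not necessarily in $\mathcal F$. Suppose $m\ge\Lambda$, put $\Lambda'=\Lambda+m^{2/5}$, and fix an admissible $\chi$. Whp, for all $f\in\mathcal F^*\cup\{f\in\mathcal F:L(f)\le2m\}$ and $g=p\,\chi(f/p)$,
$$\sum_j\nu_j\log\frac{g(I_j)}{p(I_j)}\le n(g(J)-1)+C\Lambda',\tag{6}$$
$$L(f)\ge L(p)+\tfrac15ND(f)-C\Lambda'.\tag{7}$$

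*Proof.* For (6), by Lemma 4 it suffices to place all these $f$ whp in a non-random class of size $O(\Lambda')$. For $\mathcal F_\infty$ this is Lemma 3. Otherwise, assume $L(f)\le2m$ and $L(p)\le2m$.

*Log-concave case.* Merge the cells into three adjacent blocks, each of weight at least $1/4$. By the log-sum inequality, each block $M$ satisfies
$$\tfrac14\log(1/f(M))\le L(f)/N+\log3\le2+\log3 .$$
The same holds for $p$, so $f\in\mathcal F^*$ by (★).

*Finite $k$.* If $m\ge n^{9/10}$, the whole class will do, since $\Lambda\log n=O(m^{2/5})$. Otherwise, Pinsker's inequality gives
$$\Big|F_f(Y_j)-\sum_{i\le j}w_i\Big|\le\sqrt{m/N}\qquad(0\le j\le m),$$
and likewise for $p$. Thus $\|F_f-F_p\|_\infty\le2\sqrt{m/N}+C/m\le Cn^{-c}$, so $f\in\mathcal F^*$.

For (7), note that
$$-\log x_j=\log\frac{(1+x_j)^2}{4x_j}-2\log\frac{1+x_j}2 .$$
The first term equals $2\log\cosh(\frac12\log x_j)$, which is at least $d_j^2/5$. Multiply by $\nu_j$, sum, and apply (6) with $\chi_1$, for which $g(J)\le1$. ∎

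## 5. Proof of Theorem 1

Part (a) holds because $G\le L(p)$.

### Part (b)

By Lemma 1 and (7), whp $L(p)-C\Lambda'\le G\le L(p)$. Since $\Lambda'=o(\sqrt m)$, $G$ has the pivotal limit.

We have $\hat G\ge G$. So it remains to bound
$$\hat G-L(p)=-\nu\sum_j\log x_j,\qquad x_j=\hat f(I_j)/p(I_j),$$
from above by $o(\sqrt m)$. Here $\Lambda=O(n^{1/5})$. We work on the high-probability events above.

*Case $\nu\ge n^{1/4}$.* By (2) and (5),
$$\nu\sum_j(\sqrt{x_j}-1)^2\le2Nh^2(\hat f,p)\le C\Lambda=o(\nu).$$
So all $|x_j-1|\le1/2$, and hence $-\log x_j\le\log(2-x_j)+2(x_j-1)^2$.

Let $g=p\,\chi_3(\hat f/p)=2p-\hat f+(\hat f-\frac32p)_+$. Then $g(I_j)/p(I_j)\ge2-x_j$. The inequality $s^2-\frac32\le3(s-1)^2$ gives $g(J)\le1+3h^2(\hat f,p)$. Now (5) and (6) yield $\hat G-L(p)\le C\Lambda'$.

*Case $\nu<n^{1/4}$.* Call $Z_i$ *low* if $\hat f(Z_i)<p_*/8$, and call a cell low if it contains a low point. A low point has $\lambda_i\ge\log2$, so by (5) there are at most $C\Lambda$ of them. By unimodality they form an initial and a final segment of the ordered sample. Hence the low cells contain at most $C\Lambda+2\nu$ gaps in total.

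For any gap $[Z_{i-1},Z_i]\subset I_j$, unimodality gives
$$\hat f(I_j)\ge(Z_i-Z_{i-1})\min\{\hat f(Z_{i-1}),\hat f(Z_i)\}.$$
By Lemma 2, $-\log x_j\le C\log n+\lambda_{i-1}+\lambda_i$. Summing over the gaps in low cells,
$$-\nu\sum_{j\text{ low}}\log x_j\le C(\Lambda+\nu)\log n .$$

The other cells form an interval on which $p_*/8\le\hat f\le n^C$. So $\log(\hat f/p)$ has variation at most $C\log n$ there. For each such cell,
$$\nu\log x_j\ge\sum_{Z_i\in(Y_{j-1},Y_j]}\log t_i-\nu\operatorname{osc}_{I_j}\log(\hat f/p).$$
Sum over these cells. The sum omits at most $C(\Lambda+\nu)$ terms of $\ell\ge0$, and each omitted term is at most $C\log n$.

Altogether, $\hat G-L(p)\le C(\Lambda+\nu)\log n$. This is $o(\sqrt m)$ because $\sqrt m\ge cn^{3/8}$.

### Part (c)

Fix a smooth $\varphi$ supported in $(0,1)$ with $\int\varphi=0$, such that $\varphi'\ge2$ on some interval and $\varphi'\le-2$ on another. For an integer $K$, put $\varphi_l(x)=\varphi(Kx-l)$ for $0\le l<K$.

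If the condition fails, then $m\le C\Lambda^2$ along a subsequence. There, take
$$K=\lfloor\min(\Lambda,\sqrt m)\rfloor\asymp\sqrt m,\qquad\gamma=\zeta\sqrt{K/n},\qquad f_\tau=p+\gamma\sum_l\tau_l\varphi_l,\quad\tau\in\{\pm1\}^K .$$
Here $p$ is standard exponential for $\mathcal F_k$. For $\mathcal F_{\rm lc}$ it is standard normal, and we put $k=2$.

We have $\gamma K^k\le\zeta$. For a small constant $\zeta$, the perturbation therefore preserves on $[0,1]$ the strict inequalities $(-1)^ip^{(i)}>0$ for $i\le k$, or $(\log p)''<0$ in the log-concave case. So every $f_\tau\in\mathcal F$.

Put
$$u_l=\varphi_l/p,\qquad V_l=\sum_iu_l(X_i),\qquad V_l'=\nu\sum_j\frac{\varphi_l(I_j)}{p(I_j)}.$$
Since $\log(1+y)\ge y-y^2$ near 0,
$$L(p)-L(f_\tau)\ge\gamma\sum_l\tau_lV_l'-Cn\gamma^2.$$

Each $V_l$ has mean zero, variance $\asymp n/K$ and fourth moment $O((n/K)^2)$. So $\mathbb E|V_l|\ge c\sqrt{n/K}$. Changing one observation changes $\sum_l|V_l|$ by $O(1)$, so its variance is $O(n)$ by the Efron–Stein inequality. Thus $\sum_l|V_l|\ge c\sqrt{nK}$ whp.

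The total variation of $u_l$ is $O(1)$, so the points $Y_j$ contribute $O(1)$ to $V_l-V_l'$. Given $Y$, the other points contribute a centered sum with variance at most $\nu\sum_j(\operatorname{osc}_{I_j}u_l)^2\le C\nu$. Hence $\mathbb E|V_l-V_l'|\le C\sqrt\nu=o(\sqrt{n/K})$.

Choose $\tau_l=\operatorname{sign}V_l'$. For small $\zeta$, whp
$$L(p)-G\ge(c\zeta-C\zeta^2)K\ge c'\sqrt m .$$
By Lemma 1, $G$ does not have the pivotal limit. ∎

## 6. Proof of Theorem 2

Let $B_j=\sum_{Z_i\in(Y_{j-1},Y_j)}\log(p(Z_i)/\bar p_j)$. For any $p\in\mathcal P(A)$, whp
$$\sum_i\log\frac{f^H(Z_i)}{p(Z_i)}=L(p)-\sum_jB_j+O(\log n).\tag{8}$$
Indeed, the remainder is $\sum_j\log(\bar p_j/p(Y_j))+\log(f^H(Z_1)/p(Z_1))$, and Lemma 2 bounds it. Under the null, $nT_n$ equals the left side of (8) minus $\ell$.

Given $Y$, the $B_j$ are independent and $\mathbb E[e^{-B_j}\mid Y]=1$. So for any non-random set $S$ of indices,
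$$\mathbb P\Big(\sum_{j\in S}B_j<-t\Big)\le e^{-t}.\tag{9}$$
The condition in the theorem is equivalent to $\nu\rho_n=o(\sqrt m)$.

**Sufficiency.** By (5), whp $\ell\le Cn^{1/3}=o(\sqrt m)$. So it suffices to show $\sum_jB_j=O_P(\nu\rho_n)$. Let $o_j=\operatorname{osc}_{I_j}\log p$. Whp $\sum_j|B_j|\le\nu\sum_jo_j\le C\nu\log n$. This settles $\mathcal F_k$ and $\mathcal F_\infty$.

Now let $p$ be log-concave. By (9), only an upper bound is needed. Concavity of $\log p$ gives
$$\bar p_j/\sup_{I_j}p\ge(1-e^{-o_j})/o_j\ge1/(1+o_j).$$
Hence $B_1+B_m\le C\nu\log\log n$ whp.

For $1<j<m$, (1) gives
$$o_j\le\log\frac{F_p(Y_j)}{F_p(Y_{j-1})}+\log\frac{1-F_p(Y_{j-1})}{1-F_p(Y_j)}.$$
By Rényi's representation, the first term is distributed as $\sum_{i=(j-1)\nu+1}^{j\nu}E_i/i$, with independent standard exponentials $E_i$. The second term is symmetric. So $\mathbb Eo_j^2\le C/(j^*)^2$.

A density on an interval whose logarithm oscillates by $o$ has Kullback–Leibler divergence at most $o^2$ from the uniform density. Thus $B=\sum_{1<j<m}B_j$ satisfies $\mathbb EB\le C\nu$. The variable $B+e^{-B}-1$ is nonnegative and has mean $\mathbb EB$. So $B\le O_P(\nu)$ by Markov's inequality.

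**Necessity.** Suppose $\nu\rho_n\ge c\sqrt m$ along a subsequence. Then $\nu\ge n^{1/4}$ eventually. For the $\nu$ observations above $Y_{m-1}$, the variables
$$E_i=\log\frac{1-F_p(Y_{m-1})}{1-F_p(X_i)}$$
form a standard exponential sample. Their sum is $O_P(\nu)$, and their maximum $M$ satisfies $M/\log\nu\to1$ in probability.

- For $p(x)=e^{-x}$ we have $\bar p_m\le p(Y_{m-1})/M$. So $B_m\ge(\nu-1)\log M-\sum_iE_i$.
- For $p(x)=(1+x)^{-2}$, which lies in every $\mathcal F_k$ and in $\mathcal F_\infty$, we have $\bar p_m=p(Y_{m-1})e^{-M}$. So $B_m\ge(\nu-1)M-2\sum_iE_i$.

Use the first density for $\mathcal F_{\rm lc}$ and the second otherwise. Then $B_m\ge c\nu\rho_n$ whp. By (8), (9) and $\ell\ge0$, whp $nT_n\le L(p)-c\sqrt m$. The pivotal limit fails. ∎

## 7. Proof of Theorem 3

### Parts (a)–(c)

All three designs have $m\ge\Lambda$ and $w_{j\pm1}\asymp w_j$, and satisfy (2) whp. Put $r=(\sqrt m+\Lambda)/n$, which is of order $\varepsilon_n^2$ in each case. For large $n$, with probability at least $1-\beta$, the high-probability events above hold, $p([Z_1,Z_n]^c)\le r$, and $L(p)\ge\mu-C\sqrt m$.

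Suppose the test accepts on this event. Then some $f\in\mathcal F$ has $L(f)\le q_\alpha+1\le\mu+C\sqrt m\le2m$. Using (7),
$$L(f)-L(p)\le Cnr,\qquad D:=D(f)\le Cr.\tag{10}$$
It suffices to deduce $h^2(f,p)\le Cr$.

For $g\in\{f,p\}$, let $\omega_j(g)=\min(1,\operatorname{osc}_{I_j}\log g)$, with value 1 if $g$ vanishes somewhere on $I_j$. Put
$$e_j=d_j+\omega_j(f)+\omega_j(p),\qquad\mathcal E=\sum_jw_je_j^2.$$

*Step 1: $h^2(f,p)\le C(\mathcal E+r)$.* Let $\tilde f=\min(f,3p)$ and $z=\int(f-\tilde f)$. If $e_j<1$, then $|\log(f/p)|\le e_j$ on $I_j$, so $\tilde f=f$ there. Also $(\sqrt{\tilde f}-\sqrt p)^2\le p$ everywhere. Thus $(\sqrt{\tilde f}-\sqrt p)^2\le e_j^2p$ on every cell, and
$$h^2(f,p)\le h^2(\tilde f,p)+z\le2\mathcal E+r+z .$$

To bound $z$, use (6) with $\chi_4$. Then $g=(p+\tilde f)/2$ and $g(J)\le1-z/2$. With $z_j=(f-\tilde f)(I_j)$,
$$\log x_j\le2\log\frac{g(I_j)}{p(I_j)}+\mathbf 1\{e_j\ge1\}\Big(3+\frac{z_j}{4p(I_j)}\Big).$$
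For $e_j<1$ this is the AM–GM inequality. For $e_j\ge1$ it follows from $x_j\le3+z_j/p(I_j)$, $\log(3+y)\le\log4+y/4$, and $g\ge p/2$.

Multiply by $\nu_j\le2np(I_j)$ and sum to get
$$L(p)-L(f)\le-nz+C\Lambda'+3n\mathcal E+nz/2.$$
By (10), $z\le C(\mathcal E+r)$. This proves Step 1.

*Step 2: a comparison inequality.* Let $\{g,g'\}=\{f,p\}$. Suppose that on $I_{j-1}\cup I_j\cup I_{j+1}$ we have $\log g=a+b$, with $b$ monotone and $\operatorname{osc}a\le\eta_j$. Then
$$\omega_j(g)\le2\eta_j+d_{j-1}+d_{j+1}+\sum_{|i-j|\le1}\omega_i(g').\tag{11}$$
To see this, we may assume the right side is less than 1, so that no truncation is active in it. Monotonicity of $b$ gives
$$\operatorname{osc}_{I_j}\log g\le2\eta_j+|\log(\bar g_{j-1}/\bar g_{j+1})|.$$
Replacing $g$ by $g'$ in the last term costs at most $d_{j-1}+d_{j+1}$. The resulting term is at most $\sum_{|i-j|\le1}\omega_i(g')$.

*Step 3: $\mathcal E\le Cr$.*

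**Case (c).** By Lemma 2, $\sum_jw_j\omega_j(p)^2\le C\log n/m\le Cr$. Apply (11) to the monotone density $g=f$, with $\eta_j=0$. The two end cells contribute $O(1/m)$. So $\mathcal E\le Cr$.

For graded designs, put $W_j=\min(\sum_{i<j}w_i,\sum_{i>j}w_i)$. Then $W_j\asymp j^*w_j$ for $1<j<m$, and
$$\sum_jw_j/(j^*)^2\le Cm^{-2}\le Cr.\tag{12}$$
For any density $g$,
$$\operatorname{osc}_{I_j}\theta_g\le\frac{g(I_j)}{F_g(Y_{j-1})}+\frac{g(I_j)}{1-F_g(Y_j)}.\tag{13}$$
By (2), this gives $\operatorname{osc}_{I_j}\theta_p\le C/j^*$ for $1<j<m$. By (12), the cells with $j^*\le2$ contribute $O(r)$ to $\mathcal E$.

**Case (b).** Here $\omega_j(p)\le C/j^*$. Apply (11) to $g=f$ with $\eta_j=0$, and use (10) and (12).

**Case (a).** The cells with $d_j=1$ have total weight at most $D$. On all other cells, $f(I_j)\asymp w_j$. The cells with $1<j<m$ and $W_j<2D$ have total weight at most $CD$, because $w_j\le CW_j$.

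For each remaining cell with $1<j<m$, both $F_f(Y_{j-1})$ and $1-F_f(Y_j)$ are at least $c(W_j-D)\ge cW_j/2$. So (1) and (13) give $\omega_j(f)\le C/j^*$. Hence $\sum_jw_j\omega_j(f)^2\le Cr$.

Three consecutive cells have $p$-probability at most $C/m\le1/A$. By (R), inequality (11) applies to $g=p$ with $\eta_j\le C/j^*$ whenever $j^*\ge3$. Thus $\sum_jw_j\omega_j(p)^2\le Cr$ as well, and $\mathcal E\le Cr$.

### Parts (d) and (e)

We use Ingster's mixture method [14]. Let $p_0(x)=e^{-x}$ on $(0,\infty)$, which lies in every null class. With $\varphi_l$ as in Section 5, put
$$p_\tau=p_0+K^{-1}\sum_l\tau_l\varphi_l,\qquad\tau\in\{\pm1\}^K.$$
For large $K$ we have $1/4\le p_\tau\le2$ on $(0,1)$. On $(0,\infty)$ we have $|(\log p_\tau)'|\le C$ and $\theta_{p_\tau}'\ge1$. So $p_\tau\in\mathcal P^\circ(A)$ once $A$ exceeds an absolute constant.

Any $f\in\mathcal F$ is unimodal, so it is monotone on all but one of the blocks $(l/K,(l+1)/K)$. Each block contains an interval of length $c/K$ on which $p_\tau'\ge1$, and another on which $p_\tau'\le-1$. If $f$ is monotone on the block, then on one of these intervals $p_\tau-f$ is monotone with slope at least 1 in absolute value. So $|p_\tau-f|\ge c'/K$ on half of that interval. Summing over blocks gives
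$$h(p_\tau,\mathcal F)\ge c/K.$$

**(d)** Let $\bar P$ be the average of the laws $p_\tau^{\otimes n}$. With $\tau,\tau'$ independent and uniform,
$$1+\chi^2(\bar P,p_0^{\otimes n})=\mathbb E\Big(1+K^{-2}\sum_l\tau_l\tau_l'\int\frac{\varphi_l^2}{p_0}\Big)^n\le\cosh(CnK^{-3})^K\le e^{Cn^2K^{-5}}.$$
Take $K=\lceil C_2n^{2/5}\rceil$ with $C_2$ large. The total variation distance between $\bar P$ and $p_0^{\otimes n}$ is then less than $1-\alpha-\beta$. So every level-$\alpha$ test has power less than $1-\beta$ at some $p_\tau$.

**(e)** Take $K=\lfloor c/\varepsilon_n\rfloor$ and $p=p_\tau$ for any $\tau$. The sum $\sum_i\log(p/p_0)(X_i)$ has mean and variance $O(n/K^2)=o(n^{1/3})$. The likelihood of $\hat f$ is at least that of $p_0$. So (8) and (9) give
$$nT_n\le L(p)-B_m+o_P(n^{1/3}).$$

Along indices with $\nu\le n^{1/3}$, we have $\sigma\ge cn^{1/3}$, and (9) gives $nT_n\le L(p)+o_P(\sigma)$.

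Along the other indices, whp $Y_{m-1}>1$, and $p$ is exactly exponential beyond 1. The computation in Section 6 then gives $B_m\ge\nu>n^{1/3}$ whp, so $nT_n\le L(p)$ whp.

In both cases Lemma 1 bounds the power by $\alpha+o(1)$. ∎
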